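\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\oFF}{\overline{\mathcal{F}}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Glid}{Glid}
\DeclareMathOperator{\glid}{glid}
\DeclareMathOperator{\Preglid}{Preglid}
\DeclareMathOperator{\Prefrag}{Prefrag}

\title{Glider representations via constant modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

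\begin{document}

\begin{abstract}
Henrard and van Roosmalen proved that the glider representations of a filtered ring form a complete and cocomplete deflation quasi-abelian category, and that the monoidal category of gliders determines a finite-dimensional bialgebra. We give short, self-contained proofs of both theorems by treating gliders as the submodules of constant modules. The first proof needs no calculus of fractions and no quotients of exact categories.

The second proof recognizes the constant gliders as those objects out of which every monomorphism is a kernel. It uses none of the coherence axioms of a monoidal functor and, for the category of all gliders, applies to bialgebras of any dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A filtered ring can act on a chain of subspaces without acting on any member of the chain. For example, let $k[t]$ act on $\Omega=k[t,t^{-1}]$ and, for $i\leq 0$, let $M_i$ consist of the Laurent polynomials of degree at most $i$. No $M_i$ is a submodule, but a polynomial of degree $n$ maps $M_{i-n}$ into $M_i$. Chains with such partial actions go back to Nawal and Van Oystaeyen \cite{NVO}. When the partial actions come from an ambient module $\Omega$, as they do here, the chain is called a \emph{glider representation} (see \cite{CVO}).

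Since the ambient module is not unique, some care is needed to obtain a category. Henrard and van Roosmalen \cite{HvR} start from the category $\Preglid FR$ of chains with a chosen ambient module, and invert the morphisms that are bijective on the chain. This gives a localization functor $Q$ with target $\Glid FR$. Forgetting the ambient module gives a further functor $\phi$ to the category $\Prefrag FR$ of abstract chains:
\[\Preglid FR\xrightarrow{\;Q\;}\Glid FR\xrightarrow{\;\phi\;}\Prefrag FR.\]
Their main structural result is the following (\cite[theorems 1.1 and 1.2]{HvR}; the definitions are in \S\ref{s:prelim}).

\begin{theorem}\label{t:structure}
Let $FR$ be a ring filtered by an ordered group $\Gamma$, and let the chains be indexed by an arbitrary subset $\Lambda\subseteq\Gamma$.
\begin{enumerate}
\item The functor $\phi$ is fully faithful and has a left adjoint, and $Q$ has a fully faithful left adjoint. Thus $\Glid FR$ is reflective in $\Prefrag FR$ and coreflective in $\Preglid FR$.
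\item Both $\Preglid FR$ and $\Prefrag FR$ are complete, cocomplete and quasi-abelian.
\item The category $\Glid FR$ is complete, cocomplete and deflation quasi-abelian.
\end{enumerate}
Moreover, all three categories are Grothendieck.
\end{theorem}

The original proof describes $\Glid FR$ by roofs, compares these with roofs in a Serre quotient, and obtains the exact structure from the theory of percolating subcategories \cite{HvRloc}. Our proof rests on one observation. An $R$-module $\Omega$ gives a \emph{constant} chain $c\Omega$, and a glider is a subobject of a constant chain. A single adjunction, written down by generators and relations, identifies $\Glid FR$ with the category of these subobjects. That category is visibly closed under subobjects and products, and the theorem follows.

Constant chains also give a direct proof of the reconstruction theorem \cite[theorems 1.3 and 9.19]{HvR}. We write $\glid FB$ for the category of Noetherian gliders.

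\begin{theorem}\label{t:reconstruction}
Let $B$ and $B'$ be bialgebras over a field $k$, with the one-step filtrations $k1\subseteq B$ and $k1\subseteq B'$, and let $\Lambda=\{-1,0\}$. The following are equivalent:
\begin{enumerate}
\item $B\cong B'$ as bialgebras,
\item there is a $k$-linear monoidal equivalence $\Glid FB\to\Glid FB'$,
\item there is a $k$-linear equivalence $T\colon\Glid FB\to\Glid FB'$ with a natural isomorphism $TM\otimes TN\cong T(M\otimes N)$.
\end{enumerate}
If $B$ and $B'$ are finite-dimensional, the same holds with $\glid$ in place of $\Glid$.
\end{theorem}

The result of \cite{HvR} is the equivalence of (1) and (2) for $\glid$ and finite-dimensional bialgebras. It shows that gliders distinguish the isocategorical groups of \cite{EG}; see \cite{CJ} for related invariants. Condition (3) and the infinite-dimensional case come with our argument at no extra cost. The key step is that a glider is constant if and only if every monomorphism out of it is a kernel. This replaces the dimension count of the original proof.

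\subsection*{Structure of the paper}
Section \ref{s:prelim} fixes the definitions. In \S\ref{s:constant} we identify the localization, and in \S\ref{s:properties} we deduce theorem \ref{t:structure}. Section \ref{s:bialgebra} proves theorem \ref{t:reconstruction}. The proofs use only basic facts about modules and adjoint functors. The appendix says which ideas are taken from earlier work. We do not revisit the results of \cite{HvR} on derived categories and natural gliders.

\section{Preliminaries}\label{s:prelim}

The definitions in this section are those of \cite{HvR}. Rings are unital. For a small preadditive category $\mathfrak a$, we write $\Mod\mathfrak a$ for the category of covariant additive functors from $\mathfrak a$ to abelian groups. Its limits and colimits are computed pointwise.

\subsection{Filtered rings and gliders}

Let $\Gamma$ be a group with a partial order that is invariant under left and right multiplication. A \emph{$\Gamma$-filtration} $FR$ of a ring $R$ is an increasing family of additive subgroups $F_\gamma R$ with $1\in F_eR$ and $F_\alpha R\cdot F_\beta R\subseteq F_{\alpha\beta}R$. We fix a subset $\Lambda\subseteq\Gamma$ and omit it from the notation.

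The \emph{companion category} $\FF$ has object set $\Lambda$. Its morphism groups are $\FF(\alpha,\beta)=F_{\beta\alpha^{-1}}R$ if $\alpha\leq\beta$, and zero otherwise. The category $\oFF$ has one more object $\infty$, larger than all others, with $\oFF(\alpha,\infty)=R$ for every object $\alpha$ and $\oFF(\infty,\lambda)=0$ for $\lambda\in\Lambda$. In both categories, morphisms compose by multiplication. For $\alpha\leq\beta$, the element $1\in R$ gives a morphism $1_{\alpha,\beta}\colon\alpha\to\beta$. The value of a module $M$ at $\alpha$ is written $M_\alpha$.

\begin{definition}
The full subcategories $\Prefrag FR\subseteq\Mod\FF$ of \emph{prefragments} and $\Preglid FR\subseteq\Mod\oFF$ of \emph{pregliders} consist of the modules on which every $1_{\alpha,\beta}$ acts injectively.

Let $j^*\colon\Preglid FR\to\Prefrag FR$ be restriction, and let $\Sigma$ be the class of morphisms that $j^*$ inverts. We set $\Glid FR=(\Preglid FR)[\Sigma^{-1}]$, with localization functor $Q$. The functor $\phi$ is defined by $j^*=\phi Q$.
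\end{definition}

\subsection{Deflation quasi-abelian categories}

An additive category with kernels and cokernels is \emph{deflation quasi-abelian} if every pullback of a cokernel is a cokernel (this is \emph{left almost abelian} in \cite{Rump}). It is \emph{quasi-abelian} if, in addition, every pushout of a kernel is a kernel. It is \emph{Grothendieck} if filtered colimits exist and are exact, and every object is a filtered colimit of finitely presentable objects.

\section{Glider representations as submodules of constant modules}\label{s:constant}

In this section we identify $\Glid FR$ with a full subcategory of $\Mod\FF$.

\begin{definition}
For an $R$-module $\Omega$, the \emph{constant} $\FF$-module $c\Omega$ has value $\Omega$ at every $\lambda\in\Lambda$, with morphisms acting by multiplication. We write $\GG\subseteq\Mod\FF$ for the full subcategory of modules that embed in a constant module.
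\end{definition}

Each $1_{\alpha,\beta}$ acts on $c\Omega$ as the identity, so $\GG\subseteq\Prefrag FR$.

Every morphism $r\colon\lambda\to\infty$ of $\oFF$ is the composite of $1_{\lambda,\infty}$ and the endomorphism $r$ of $\infty$. An $\oFF$-module is therefore the same as a triple $(M,\Omega,v)$, consisting of an $\FF$-module $M$, an $R$-module $\Omega$, and a morphism $v\colon M\to c\Omega$. Here $v_\lambda$ is the action of $1_{\lambda,\infty}$. Since $v_\alpha=v_\beta\circ M(1_{\alpha,\beta})$, the triple is a preglider if and only if $v$ is injective. Hence $j^*$ and $\phi$ take values in $\GG$.

Every $\FF$-module $M$ has a universal morphism to a constant module. Put
\[UM=\Big(\bigoplus_{\lambda\in\Lambda}R\otimes_{\bZ}M_\lambda\Big)\Big/\big\langle\, rs\otimes m-r\otimes sm \;\big|\; r\in R,\ s\in\FF(\alpha,\beta),\ m\in M_\alpha\,\big\rangle,\]
and define $u_M\colon M\to cUM$ by $m\mapsto1\otimes m$. Any morphism $v\colon M\to c\Omega$ equals $c(g)\circ u_M$ for a unique $R$-linear map $g\colon UM\to\Omega$, namely $g(r\otimes m)=r\,v(m)$. In particular, $U$ is a functor, and $u_M$ is injective whenever $M\in\GG$. We obtain a functor
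\[L\colon\GG\to\Preglid FR,\qquad LM=(M,UM,u_M).\]

\begin{proposition}\label{p:equivalence}
The functor $\phi\colon\Glid FR\to\GG$ is an equivalence, and $L\phi$ is a fully faithful left adjoint of $Q$.
\end{proposition}

\begin{proof}
A morphism from $LM$ to a preglider $X=(N,\Omega,v)$ is a pair of maps $f\colon M\to N$ and $g\colon UM\to\Omega$ with $c(g)u_M=vf$. By the universal property, each $f$ occurs in exactly one such pair. So $L$ is left adjoint to $j^*\colon\Preglid FR\to\GG$. The unit is the identity, so $L$ is fully faithful and $\phi QL=j^*L=1$.

The counit $\varepsilon_X\colon Lj^*X\to X$ is the pair with $f=1_N$, so it lies in $\Sigma$. Thus $Q\varepsilon$ is a natural isomorphism $(QL\phi)Q\to Q$. The functor $Q$ is the identity on objects, and every morphism of $\Glid FR$ is a composite of morphisms $Qh$ and $(Q\sigma)^{-1}$ with $\sigma\in\Sigma$. Hence the same maps give a natural isomorphism $QL\phi\to1$, and $\phi$ is an equivalence. Finally,
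\[\Hom(L\phi Y,X)\cong\Hom(\phi Y,\phi QX)\cong\Hom(Y,QX).\qedhere\]
\end{proof}

From now on we identify $\Glid FR$ with $\GG$.

\section{Limits, colimits and exactness}\label{s:properties}

All three categories in theorem \ref{t:structure} are now full subcategories of module categories. One standard lemma handles them together.

\begin{lemma}\label{l:closure}
Let $\CC\subseteq\Mod\mathfrak a$ be a full subcategory that is closed under subobjects and products.
\begin{enumerate}
\item The category $\CC$ is reflective in $\Mod\mathfrak a$. It is complete, cocomplete and deflation quasi-abelian, and its limits are those of $\Mod\mathfrak a$.
\item If $\CC$ is closed under extensions, then it is quasi-abelian.
\item If $\CC$ is closed under filtered colimits, then it is Grothendieck.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a module $M$, let $\rho M$ be its quotient by the intersection of all submodules $N$ with $M/N\in\CC$. Then $\rho M$ embeds in the product of these $M/N$, so $\rho M\in\CC$. The kernel of a morphism from $M$ to an object of $\CC$ is one of these $N$, so the morphism factors uniquely through $\rho M$. Thus $\rho$ is left adjoint to the inclusion, and colimits in $\CC$ are obtained by applying $\rho$ to colimits of modules. A limit of modules is a submodule of a product, so $\CC$ is closed under limits.

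The cokernels in $\CC$ are exactly the surjective morphisms. Indeed, the cokernel of $f\colon X\to Y$ is the surjection $Y\to\rho(Y/fX)$, and a surjection in $\CC$ is the cokernel of its kernel, which lies in $\CC$. Pullbacks in $\CC$ are pullbacks of modules, and these preserve surjections.

(2) Let $K\to X$ be the kernel of a morphism $X\to Y$ in $\CC$. Then $X/K$ embeds in $Y$, so $X/K\in\CC$. For a morphism $K\to K'$ in $\CC$, the pushout $X'$ in $\Mod\mathfrak a$ fits in an exact sequence
\[0\to K'\to X'\to X/K\to0.\]
So $X'\in\CC$. It is therefore the pushout in $\CC$, and $K'\to X'$ is the kernel of $X'\to X/K$.

(3) Filtered colimits and finite limits in $\CC$ are those of modules, so filtered colimits are exact. Write $M\in\CC$ as a filtered colimit of finitely presented modules $P_i$. Then $M\cong\rho M\cong\varinjlim\rho P_i$. Each $\rho P_i$ is finitely presentable in $\CC$, because $\Hom(\rho P_i,-)\cong\Hom(P_i,-)$ on $\CC$.
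\end{proof}

\begin{proof}[Proof of theorem \ref{t:structure}]
Injectivity of the actions of the $1_{\alpha,\beta}$ passes to submodules, products, extensions and filtered colimits. So all parts of lemma \ref{l:closure} apply to $\Preglid FR$ and $\Prefrag FR$.

The category $\GG$ is closed under submodules by definition. Embeddings $M_i\to c\Omega_i$ give an embedding $\prod M_i\to c(\prod\Omega_i)$. For a filtered diagram $(M_i)$ in $\GG$, the natural embeddings $u_{M_i}$ give an embedding $\varinjlim M_i\to c(\varinjlim UM_i)$. So parts (1) and (3) of the lemma apply to $\GG$. In particular, $\GG$ is reflective in $\Mod\FF$, and hence in $\Prefrag FR$. Proposition \ref{p:equivalence} transfers these statements to $\Glid FR$ and provides the left adjoint of $Q$.
\end{proof}

\begin{remark}
The proof also shows that the kernel-cokernel pairs in $\Glid FR$ are the short exact sequences of $\FF$-modules whose terms are gliders. This is the conflation structure of \cite[\S5]{HvR}.
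\end{remark}

\section{Recovering a bialgebra from its gliders}\label{s:bialgebra}

Let $k$ be a field and $B$ a nonzero $k$-algebra. We take $\Gamma=\bZ$ and $\Lambda=\{-1,0\}$. The \emph{one-step filtration} has $F_iB=0$ for $i<0$, $F_0B=k1$, and $F_iB=B$ for $i>0$. We first recover the algebra $B$, and then its coproduct if it has one.

\subsection{Recognizing the constant gliders}

By proposition \ref{p:equivalence}, a glider is a pair of vector spaces $M_{-1}\subseteq M_0$ with an action $B\times M_{-1}\to M_0$ induced by some $B$-module $\Omega\supseteq M_0$. A morphism $M\to N$ is a linear map $M_0\to N_0$ that sends $M_{-1}$ into $N_{-1}$ and respects this action.

Monomorphisms are injective, as kernels are computed pointwise. Every subspace $W\subseteq M_0$ gives a subobject $(0\subseteq W)$. Hence $M$ is Noetherian if and only if $\dim M_0<\infty$.

We treat two cases at once. Let $\EE_B$ be either $\Glid FB$ or, when $\dim B<\infty$, the category $\glid FB$. In the second case, ``$B$-module'' will mean a finite-dimensional one. In both cases:
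\begin{itemize}
\item the functor $c$ embeds the category of $B$-modules fully faithfully in $\EE_B$;
\item every object of $\EE_B$ embeds in a constant object of $\EE_B$ (in the second case, replace $\Omega$ by $BM_0$).
\end{itemize}
We call an object constant if it is isomorphic to some $cV$, and we identify such objects with $B$-modules.

Let $S=(0\subseteq k)$. Each $x\in M_0$ defines a morphism $\hat x\colon S\to M$ with $\hat x(1)=x$, and this gives $\Hom(S,M)\cong M_0$.

\begin{lemma}\label{l:intrinsic}
The following hold in $\EE_B$.
\begin{enumerate}
\item Up to isomorphism, $S$ is the only nonzero object that admits a monomorphism to every nonzero object.
\item An object $M$ is constant if and only if every monomorphism with source $M$ is a kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $\hat x$ is injective for $x\neq0$, and $S$ has no proper nonzero subobject.

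(2) Let $i\colon cV\to N$ be a monomorphism, and embed $N$ in some $c\Omega$. As $c$ is full, the composite $cV\to c\Omega$ identifies $V$ with a submodule of $\Omega$. Then $i$ is the kernel of $N\to c\Omega\to c(\Omega/V)$.

Conversely, embed $M$ in some $c\Omega$, and suppose this embedding is the kernel of a morphism $c\Omega\to N$. Composing with an embedding $N\to c\Omega'$ does not change the kernel. The composite is $c(g)$ for a $B$-linear map $g$, so $M\cong c(\ker g)$.
\end{proof}

Now let $T\colon\EE_B\to\EE_{B'}$ be a $k$-linear equivalence. By lemma \ref{l:intrinsic}, $T$ restricts to an equivalence from $B$-modules to $B'$-modules, and $TS\cong(0\subseteq k)$. Each choice of a nonzero $s\in(TS)_0$ therefore gives a natural linear isomorphism
\[\theta_M\colon M_0\cong\Hom(S,M)\cong\Hom(TS,TM)\cong(TM)_0,\qquad\theta_M(x)=T(\hat x)(s).\]

\begin{proposition}\label{p:algebra}
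There is an algebra isomorphism $f\colon B\to B'$ such that
\begin{equation}\label{e:action}
\theta_V(bx)=f(b)\,\theta_V(x)
\end{equation}
for all $B$-modules $V$, all $x\in V$ and all $b\in B$.
\end{proposition}

\begin{proof}
Let $\omega$ and $\omega'$ be the forgetful functors from $B$-modules and $B'$-modules to vector spaces. An endomorphism $\eta$ of $\omega$ is multiplication by $\eta_B(1)$, by naturality along the maps $B\to V$, $b\mapsto bx$. Thus $B\cong\End(\omega)$ as algebras, and likewise for $B'$. Let $f$ be the composite
\[B\cong\End(\omega)\cong\End(\omega'T)\cong\End(\omega')\cong B'.\]
The second map is conjugation by $\theta$, and the third comes from the equivalence $T$. Equation \eqref{e:action} restates this definition.
\end{proof}

\subsection{Recovering the coproduct}

Assume now that $B$ and $B'$ are bialgebras, with coproducts $\Delta$ and $\Delta'$. The tensor product of gliders $M\subseteq c\Omega$ and $N\subseteq c\Omega'$ is the subobject of $c(\Omega\otimes_k\Omega')$ with components $M_i\otimes_kN_i$, where $B$ acts through $\Delta$. This is the monoidal structure of \cite[\S9.1]{HvR}.

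\begin{proof}[Proof of theorem \ref{t:reconstruction}]
Clearly (1) implies (2), and (2) implies (3). Let $T\colon\EE_B\to\EE_{B'}$ be as in (3), with natural isomorphism $\tau\colon TM\otimes TN\to T(M\otimes N)$.

We first normalize $s$. Since $S\otimes S\cong S$, the nonzero vectors $\theta_{S\otimes S}(1\otimes1)$ and $\tau(s\otimes s)$ lie in a one-dimensional space. Replacing $s$ by $as$ multiplies the first by $a$ and the second by $a^2$, so we may assume that they are equal. Apply $T(\hat x\otimes\hat y)$ to this equality. By naturality of $\theta$ and $\tau$, we get
\begin{equation}\label{e:tensor}
\theta_{M\otimes N}(x\otimes y)=\tau\big(\theta_M(x)\otimes\theta_N(y)\big)\qquad(x\in M_0,\ y\in N_0).
\end{equation}

Take $f$ from proposition \ref{p:algebra}, let $M=N=B$ be the regular module, and put $v=\theta_B(1)$. By \eqref{e:action} we have $\theta_B(b)=f(b)v$, so $TB$ is a free $B'$-module with basis $v$. Moreover, $\tau\colon TB\otimes TB\to T(B\otimes B)$ is $B'$-linear, being a morphism between constant gliders. Since $\Delta(b)=b\cdot(1\otimes1)$ in the module $B\otimes B$, equations \eqref{e:action} and \eqref{e:tensor} give
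\begin{align*}
\tau\big((f\otimes f)(\Delta b)\cdot(v\otimes v)\big)&=\theta_{B\otimes B}(\Delta b)=f(b)\,\theta_{B\otimes B}(1\otimes1)\\
&=f(b)\,\tau(v\otimes v)=\tau\big(\Delta'(f(b))\cdot(v\otimes v)\big).
\end{align*}
As $\tau$ is injective and $v\otimes v$ is a basis of $TB\otimes TB$ over $B'\otimes B'$, we find $(f\otimes f)\Delta=\Delta'f$. A coproduct has at most one counit, so $f$ also preserves the counit. Hence $f$ is an isomorphism of bialgebras.
\end{proof}

A group is the group of grouplike elements of its group algebra, so we obtain the following.

\begin{corollary}\label{c:groups}
Any group $G$ is determined up to isomorphism by the $k$-linear monoidal category $\Glid F(kG)$. Among finite groups, $\glid F(kG)$ suffices.
\end{corollary}

\begin{remark}
Linearity of the equivalence is implicit in \cite{HvR}. An arbitrary equivalence $T$ is additive and induces an automorphism of $k=\End(S)$. Then $\theta$ is semilinear, and the same proof gives a semilinear ring isomorphism $f$ that preserves the coproduct. Such an $f$ still preserves grouplike elements, so corollary \ref{c:groups} holds without linearity.
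\end{remark}

\begin{remark}
The statement about $\glid$ does need a finiteness assumption. Let $G$ be a simple group of cardinality greater than $\max(|k|,\aleph_0)$. Then $G$ acts trivially on every finite-dimensional module, and in particular on $kG\cdot M_{-1}\subseteq M_0$ for every Noetherian glider $M$. So $\glid F(kG)$ does not distinguish $G$ from the trivial group.
\end{remark}

\appendix
\section{Relation to earlier work}

\subsubsection*{The localization}
The description of gliders in \S\ref{s:constant} is among the conclusions of \cite{HvR}: see proposition 4.8, corollary 5.11 and the appendix there. Our $UM$ is the value at $\infty$ of their induced module $j_!M$, and the injectivity of $u_M$ is their criterion in proposition 4.11. They first prove that $\phi$ is fully faithful, using fractions in $\Preglid FR$ and in $\Mod\oFF$, and deduce the adjoint of $Q$ afterwards. Restricting to $\GG$ from the start lets one write down the adjoint first. Full faithfulness then follows by the argument of Gabriel and Zisman \cite[proposition I.1.3]{GZ}, which is reproduced in the proof of proposition \ref{p:equivalence}.

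\subsubsection*{Exactness}
We claim no novelty for lemma \ref{l:closure}. The reflection $\rho$ is classical in torsion theory \cite[chapter VI]{St}. That torsion-free classes are quasi-abelian is known from \cite{BVdB,Rump}. Henrard, Kvamme, van Roosmalen and Wegner show in \cite[proposition 1.2]{HKRW} that a subcategory of an abelian category closed under subobjects is additive regular. Their result can replace the percolating subcategories in \cite{HvR}, but only after $\Glid FR$ has been identified with such a subcategory. Proposition \ref{p:equivalence} makes that identification directly.

\subsubsection*{Reconstruction}
The plan of locating the $B$-modules and their forgetful functor inside the category of gliders is due to \cite[\S9.2]{HvR}. There, the modules are found by classifying the indecomposable projectives and comparing the dimensions of two Hom-spaces, a test that requires finite dimension. The fiber functor is then built from a monoidal adjoint and a uniqueness result for monoidal equivalences with vector spaces, and \cite[theorem 5.2.3]{EGNO} completes the proof.

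Here, lemma \ref{l:intrinsic} replaces the projectives and the dimension count, and rescaling one vector replaces the construction of the monoidal fiber functor. The property in lemma \ref{l:intrinsic}(2) is an additive form of Isbell's notion of an absolutely closed object \cite{Isbell}. The computations with $\End(\omega)$ and the regular module are the usual Tannakian ones. Proposition \ref{p:algebra} also recovers \cite[theorem 9.23]{HvR} on algebras and, for $\Glid$, extends it to any dimension.

\end{document}
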